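\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Av}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\tmu}{\widetilde\mu}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\supp}{supp}

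\begin{document}
\title{Equidistribution of spheres in the space of marked lattices without a rate of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marklof and Vinogradov showed that large spheres with a given center equidistribute in the space of marked lattices for almost every marking, provided the strong mixing coefficient of the marks decays faster than logarithmically. We prove that strong mixing with \emph{no rate} is enough, that this condition on the coefficient cannot be weakened, and that one set of markings of full measure serves \emph{all} lattices and centers. For stationary fields we give a necessary and sufficient condition for almost sure equidistribution at all centers outside a set of Hausdorff dimension zero. Every weakly mixing field satisfies it. As an application, we obtain the Boltzmann--Grad limit of the full Lorentz process in a fixed crystal with random vacancies.
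\end{abstract}

\section{Introduction}

Let a Lie group act on a fiber bundle over a homogeneous space, and expand a piece of a compact orbit by a diagonal flow. In the base, the limit of the resulting ``spheres'' can be described for every center, by the theorems of Ratner \cite{Ra} and Shah \cite{Sh}. If the fiber is not homogeneous, these theorems give no information about it. A basic example is the space of marked lattices. Its base is the space of affine lattices in $\R^d$, and a point in the fiber assigns a mark to each lattice point.

Marklof and Vinogradov \cite{MV} introduced this space and studied markings drawn from a random field $\eta$ on $\Z^d$ whose one-site laws tend to a limit $\rho$. Their main result \cite[Theorem 5.1]{MV} assumes that the strong mixing coefficient $\alpha$ of $\eta$ satisfies
\begin{equation}\label{slog}
\sum_{n\ge0}\alpha(e^{cn})<\infty\qquad\text{for every }c>0.
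\end{equation}
It asserts that, for a given affine lattice and almost every marking, large spheres converge to a random lattice with independent marks of law $\rho$. The null set may depend on the lattice and on the center. Spherical equidistribution has since been proved for other point sets, such as adelic model sets \cite{EB} and unions of lattices \cite{PS}. A version that is uniform in the center is the key hypothesis in the kinetic theory of Marklof and Str\"ombergsson \cite{MS24}. We know of no later weakening of \eqref{slog}.

Our aim is to determine how much mixing is really needed. We first show (Theorem \ref{main1}) that $\alpha(s)\to0$ suffices, at any rate and without stationarity, and that the null set can be taken independent of the lattice and the center. This is the weakest possible condition on $\alpha$: the conclusion can fail for a field that is mixing of all orders and has $\sup_s\alpha(s)$ as small as we like (Proposition \ref{sharp}). Theorem \ref{main1} also covers a class of stationary fields that need not be strongly mixing, including all factors of independent fields.

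For general stationary fields much less is required. We prove (Theorem \ref{main2}) that equidistribution holds almost surely at all centers outside a set of Hausdorff dimension zero \emph{if and only if} the centered functions of a single mark have vanishing Host--Kra seminorms. In particular, weak mixing in the sense of ergodic theory suffices. We do not decide whether the exceptional set is empty in this generality. When the center is a lattice point, that question involves the almost everywhere convergence of Furstenberg's multiple ergodic averages along $m,2m,\dots,km$; see \cite{OA} for such averages in the case of one mixing transformation.

The proofs use several ideas from elsewhere. Limit theory without a mixing rate, based on splitting the index set into interlaced parts, goes back to Bradley \cite{Br} for stationary fields and to Bryc and Smole\'nski \cite{BS} under a maximal correlation condition. Neither assumption is available here, and we combine a random splitting with an inequality for quantiles of maxima. Our martingale argument follows the approach of Derrien and Lesigne \cite{DL} to $K$-systems. Theorem \ref{main2} uses the velocity averaging method of \cite{GLPS} and the concatenation of box norms \cite{TZ,Ku,KKL}. The closest precedent for the latter step is the work of Fr\k{a}czyk and Machado \cite{FM}. They use unipotent averages and concatenation to classify random subsets of $\Z^d$, $d\ge3$, that are invariant under $\SL(d,\Z)\ltimes\Z^d$. Our fields have no $\SL(d,\Z)$-symmetry.

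Section \ref{sec:marked} recalls the setting and reduces equidistribution to the decay of countably many correlation sums. Section \ref{sec:every} proves convergence at every center. Section \ref{sec:corr} bounds multiple correlations along horospheres, and Section \ref{sec:stat} applies this bound to stationary fields. The Lorentz gas is treated in Section \ref{sec:lorentz}.

\section{Spherical averages of lattices and marked lattices}\label{sec:marked}

Let $d\ge2$, $G_0=\SL(d,\R)$, $\Gamma_0=\SL(d,\Z)$, $G=G_0\ltimes\R^d$ and $\Gamma=\Gamma_0\ltimes\Z^d$. Vectors are rows, and $G$ acts from the right by $x(M,\xi)=xM+\xi$. Then $X=\Gamma\backslash G$ is the space of affine lattices $\Z^dg$. For $\xi\notin\mathbb Q^d$ let $\tmu_\xi$ be the Haar probability measure on $X$. For $\xi\in\mathbb Q^d$ let it be the $G_0$-invariant probability measure on the closed orbit $\Gamma(1,\xi)G_0$. Put
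\[
\Phi^t=\begin{pmatrix}e^{-(d-1)t}&0\\0&e^t1_{d-1}\end{pmatrix},\qquad
n(y)=\begin{pmatrix}1&y\\0&1_{d-1}\end{pmatrix},\qquad N=e^{(d-1)t}.
\]
For $x=(x_1,x')\in\R\times\R^{d-1}$ we have
\begin{equation}\label{coord}
x\,n(y)\Phi^t=\big(x_1/N,\;e^t(x'+x_1y)\big),\qquad \Phi^{-t}n(y)\Phi^t=n(e^{dt}y).
\end{equation}
A \emph{parametrization} is either the map $E=n$ on $U=\R^{d-1}$, or a smooth map $E$ from an open set $U\subset\R^{d-1}$ to $\SO(d)$ such that $u\mapsto e_1E(u)^{-1}$ has nonsingular differential almost everywhere. Throughout, $\lambda$ is an absolutely continuous probability measure on $U$.

\begin{theorem}[{\cite[Section 5]{MS10}}]\label{base}
Let $\xi\in\R^d$, $M\in G_0$, and let $E$ be a parametrization. If $u$ has law $\lambda$, the law of $\Gamma(1,\xi)ME(u)\Phi^t$ converges weakly to $\tmu_\xi$ as $t\to\infty$.
\end{theorem}

Let $Y$ be a locally compact second countable Hausdorff space, $\rho$ a Borel probability measure on $Y$, and $\Omega=Y^{\Z^d}$. The pair $(g,\omega)\in G\times\Omega$ represents the lattice $\Z^dg$ with mark $\omega(m)$ at the point $mg$. As in \cite{MV}, the space of marked lattices is $\cX=\Gamma\backslash(G\times\Omega)$, where $\gamma(g,\omega)=(\gamma g,\omega(\,\cdot\,\gamma))$. The spherical averages are the probability measures on $\cX$ given by
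\[
P_t^{\xi,\omega}f=\int_U f\big((1,\xi)ME(u)\Phi^t,\omega\big)\,\lambda(du).
\]
Their expected limit $\mu^{\omega}_{\xi}$ is obtained by drawing an affine lattice from $\tmu_\xi$ and giving its nonzero points independent marks of law $\rho$. If $\xi\in\Z^d$, the origin belongs to the lattice and receives the mark $\omega(-\xi)$. We say that $\omega$ is \emph{equidistributed at $\xi$} if
\[
P_t^{\xi,\omega}\to\mu_\xi^\omega\quad\text{weakly as $t\to\infty$, for all $M$, $E$ and $\lambda$.}
\]

Let $\overline Y=Y\cup\{\infty\}$ be the one-point compactification, and $\cH$ the set of continuous $h\colon\overline Y\to[-1,1]$ with $\int h\,d\rho=0$. For a tuple $a=(a_1,\dots,a_k)$ of $k\ge1$ distinct points in $\Z^d$, let $G_a$ be the open set of $g\in G$ for which the first coordinates of $a_1g,\dots,a_kg$ are nonzero and distinct. A \emph{test function} is a function on $\cX$ of the form
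\begin{equation}\label{test}
F(g,\omega)=\sum_{\gamma\in\Gamma}\phi(\gamma g)\prod_{i=1}^kh_i\big(\omega(a_i\gamma)\big),\qquad \phi\in C_c(G_a),\quad h_i\in\cH.
\end{equation}
The number of nonzero terms is bounded in terms of $\supp\phi$. By multiplying $\gamma$ on the left by a translation, we may always arrange that $a_1=0$.

\begin{lemma}\label{identify}
Let $P_j$ be probability measures on $\cX$ whose projections to $X$ converge weakly to $\tmu_\xi$, and such that $P_jF\to0$ for every test function $F$. If $\xi\in\Z^d$, assume also that, $P_j$-almost surely, the origin is a lattice point with mark $\omega(-\xi)$. Then $P_j\to\mu_\xi^\omega$ weakly.
\end{lemma}

\begin{proof}
Replacing $Y$ by $\overline Y$ embeds $\cX$ in a metrizable bundle $\overline\cX$ with compact fibers. There the $P_j$ are tight. Lift a limit point to a $\Gamma$-invariant measure on $G\times\overline Y^{\Z^d}$ and disintegrate it over $G$. By hypothesis, the product $\prod_ih_i(\text{mark of }a_i)$ has conditional mean zero for almost every $g\in G_a$. Since $\tmu_\xi$ is $G_0$-invariant, almost every $g$ with all $a_ig\ne0$ lies in $G_a$. The set $\cH$ is separable and, with the constants, spans $C(\overline Y)$. So the marks of the nonzero points are conditionally independent with law $\rho$.

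If $\xi\notin\Z^d$, the origin is almost surely not a lattice point. If $\xi\in\Z^d$, the assumption on the origin is a closed condition and passes to the limit. Thus $P_j\to\mu_\xi^\omega$ in $\overline\cX$. All these measures live on the subspace $\cX$, so the convergence holds in $\cX$ by the portmanteau theorem.
\end{proof}

For a test function $F$ and $\psi\in L^1(\R^{d-1})$, set
\begin{equation}\label{At}
A_t(\xi)=A_t(\xi,\omega)=\int\psi(y)\,F\big((1,\xi)n(y)\Phi^t,\omega\big)\,dy.
\end{equation}
Fix a countable family of pairs $(F,\psi)$, with $a_1=0$, $\phi$ smooth and $\psi\in C_c(\R^{d-1})$, which is dense among all pairs for the norms $\|F\|_\infty$ and $\|\psi\|_1$. We call these pairs \emph{basic}.

\begin{lemma}\label{change}
Let $\omega\in\Omega$ and $D_t\subset\R^d$ for $t\in\N$. Suppose that $\sup_{\xi\in D_t}|A_t(\xi)|\to0$ along $\N$ for every basic pair. Then, for every test function $F$ and all $M,E,\lambda$,
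\[
\sup_{\xi\in D_{\lfloor t\rfloor}}|P_t^{\xi,\omega}F|\to0\qquad(t\to\infty,\ t\in\R).
\]
\end{lemma}

\begin{proof}
By density the hypothesis holds for all pairs. For almost every $u$, the vector $e_1(ME(u))^{-1}$ is proportional to some $(1,-y(u))$, and $y(u)$ has an absolutely continuous law. Then $ME(u)=n(y(u))p(u)$, where the first row of $p(u)$ is proportional to $e_1$. Hence
\[
ME(u)\Phi^t=n(y(u))\Phi^{\lfloor t\rfloor}p_t(u),\qquad p_t(u)=\Phi^{-\lfloor t\rfloor}p(u)\Phi^t .
\]
It is enough to consider sequences along which $t-\lfloor t\rfloor$ converges. Then $p_t(u)$ tends to a block diagonal matrix $p_\infty(u)$. The right translate $F(\,\cdot\,p)$ depends continuously on $p$ in the supremum norm, and it is a test function if $p$ is block diagonal. Up to an arbitrarily small error, uniform in $\xi$, we may therefore replace $p_t(u)$ for large $t$ by a block diagonal function of $u$ with finitely many values. This leaves a finite sum of expressions \eqref{At}.
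\end{proof}

Test functions have mean zero under $\mu^\omega_\xi$. By Theorem \ref{base} and the two lemmas, therefore,
\begin{equation}\label{criterion}
\omega\text{ is equidistributed at }\xi\iff A_t(\xi,\omega)\to0\text{ along $\N$ for every basic pair.}
\end{equation}

\section{Almost sure convergence at every center}\label{sec:every}

Let $\eta$ be a random element of $\Omega$ with law $\nu$. Its strong mixing coefficient is
\[
\alpha(s)=\sup|\PP(B_1\cap B_2)-\PP(B_1)\PP(B_2)|,
\]
where $B_j\in\sigma(\eta(m):m\in J_j)$ and $J_1,J_2\subset\Z^d$ are any sets at distance at least $s>0$. We consider two alternative hypotheses.
\begin{enumerate}[(A)]
\item We have $\alpha(s)\to0$ as $s\to\infty$, and $R^{-d}\sum_{\|m\|\le R}|\EE h(\eta(m))|\to0$ as $R\to\infty$ for every $h\in\cH$.
\item The mark $\eta(0)$ has law $\rho$, and $\eta$ is a shift-equivariant measurable function of a stationary field $\zeta$ for which the $\sigma$-algebras $\cF_j=\sigma(\zeta(m):m\cdot e_1\le j)$, $j\in\Z$, have trivial intersection.
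\end{enumerate}
The second condition in (A) holds if the law of $\eta(m)$ tends to $\rho$. So (A) is implied by the assumptions of \cite[Theorem 5.1]{MV}. Hypothesis (B) holds for every stationary field with trivial tail and for every factor of an i.i.d.\ field.

\begin{maintheorem}\label{main1}
Assume {\rm(A)} or {\rm(B)}. There is a set $\Omega_0\subset\Omega$ with $\nu(\Omega_0)=1$ such that every $\omega\in\Omega_0$ is equidistributed at every $\xi\in\R^d$.
\end{maintheorem}

We deduce this from a strong law for sums of the form
\[
S=\sum_{m_1,\dots,m_k\in\Z^d}w(m_1,\dots,m_k)\prod_{i=1}^kh_i(\eta(m_i)),
\]
with $h_1,\dots,h_k\in\cH$ fixed and with deterministic weights $w$.

\begin{prop}\label{strong}
Assume {\rm(A)} or {\rm(B)}. For each $t\in\N$ let $\cS_t$ be a family of $e^{O(t)}$ such sums, whose weights satisfy the following with uniform constants.
\begin{enumerate}[{\rm(W1)}]
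\item If $w(m_1,\dots,m_k)\ne0$, then $\|m_i\|\ll N$, and $|(m_i-m_j)\cdot e_1|\gg N$ for $i\ne j$.
\item For each $m$ and $i$, the sum of $|w|$ over the tuples with $m_i=m$ is $O(N^{-d})$.
\end{enumerate}
Then $\max_{S\in\cS_t}|S|\to0$ almost surely.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix a basic pair and $R\in\N$. For $\|\xi\|\le 2RN$, grouping the terms of \eqref{test} by $m_i=a_i\gamma$ writes $A_t(\xi,\eta)$ as a sum $S$. If a term contributes at $y$, then $(m_i+\xi)n(y)\Phi^t=a_ig$ for all $i$, with some $g\in\supp\phi$. Since $\supp\phi$ is compact in $G_a$, \eqref{coord} gives (W1). It also shows that $|(m_i+\xi)\cdot e_1|\gg N$, so that $m_i$ confines $y$ to a ball of radius $O(e^{-dt})$. This ball has volume $O(N^{-d})$, which gives (W2). As $\phi$ is smooth and $\|n(y)\Phi^t\|\ll e^t$ on $\supp\psi$, we also have
\begin{equation}\label{lip}
|A_t(\xi)-A_t(\xi')|\ll e^t\|\xi-\xi'\|\qquad(\xi,\xi'\in\R^d).
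\end{equation}
Apply Proposition \ref{strong} to the centers $\xi\in e^{-2t}\Z^d$ with $\|\xi\|\le2RN$. With \eqref{lip} we find that almost surely, for all basic pairs and all $R$,
\begin{equation}\label{uniform}
\sup_{\|\xi\|\le RN}|A_t(\xi)|\to0\qquad(t\in\N).
\end{equation}
Now use \eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strong} under {\rm(A)}]
Note that (W1) and (W2) imply $\sum|w|\ll1$.

\emph{Step 1: a single sum.} Fix $s$, and expand $\EE S^2$ as a sum over two tuples $(m_i)$, $(m_i')$. For large $t$, the points $m_2,\dots,m_k$ are at distance at least $s$ from $m_1$. The terms in which some $m_i'$ is within $s$ of $m_1$ have total weight $O_s(N^{-d})$. In every other term, the covariance of $h_1(\eta(m_1))$ with the product of the remaining factors is at most $4\alpha(s)$ in absolute value. Hence
\[
\EE S^2\ll\alpha(s)+O_s(N^{-d})+N^{-d}\sum_{\|m\|\ll N}|\EE h_1(\eta(m))|,
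\]
and so $\max_{S\in\cS_t}\EE S^2\to0$.

\emph{Step 2: two separated samples.} We claim that for each $s$ there are sets $J_1,J_2\subset\Z^d$ at distance at least $s$, and variables $S^{(j)}$ depending only on the marks in $J_j$, such that almost surely, for all large $t$,
\begin{equation}\label{sample}
|S^{(j)}-S|\le t^{-3}\qquad(S\in\cS_t,\ j=1,2).
\end{equation}
Color the sites of $\Z^d$ with colors $1,2$ by fair coin tosses, independent of each other and of $\eta$. Let $J_j$ be the set of sites whose closed $s$-neighborhood is entirely of color $j$. These two sets are at distance at least $s$. Let $p>0$ be the probability that a given site is in $J_j$, and let $S^{(j)}$ be $p^{-k}$ times the part of $S$ in which all $m_i$ lie in $J_j$.

Fix the marking. By (W1), the mean of $S^{(j)}$ over colorings equals $S$ for large $t$. Only $O_s(N^d)$ colors affect $S^{(j)}$, and by (W2) each changes it by $O_s(N^{-d})$. By the bounded differences inequality \cite{Mc}, the event $|S^{(j)}-S|>t^{-3}$ has probability at most $2\exp(-c_st^{-6}N^d)$. This is summable over all $t$ and $S\in\cS_t$. The Borel--Cantelli lemma and Fubini's theorem now give one coloring for which the claim holds.

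\emph{Step 3: quantiles of maxima.} Let $0<\eps<1/20$, and apply Step 2 with an $s$ such that $\alpha(s)\le\eps$. Let $\cE$ be the event that \eqref{sample} holds for all $t\ge t_1$. Take $t_1$ so large that $\PP(\cE)\ge1-\eps$, and $\PP(|S|>\eps)\le\eps$ for all $S\in\cS_t$, $t\ge t_1$. For a finite family $\cA$ of sums put
\[
Z_\cA=\max_{S\in\cA}|S|,\qquad \chi(\cA)=\min\{x\ge0:\PP(\cE\cap\{Z_\cA>x\})\le4\eps\}.
\]
We claim that, if $t\ge t_1$ and $\cA,\cA'\subset\bigcup_{t'\ge t}\cS_{t'}$, then
\begin{equation}\label{merge}
\chi(\cA\cup\cA')\le\max\{\chi(\cA),\chi(\cA')\}+4t^{-3}.
\end{equation}
Let $x$ be the maximum on the right, $Z=Z_{\cA\cup\cA'}$, and $Z^{(j)}$ the corresponding maximum of the $|S^{(j)}|$. On $\cE$ we have $|Z^{(j)}-Z|\le t^{-3}$. So the events
\[
B_1=\{Z^{(1)}\le x+t^{-3}\},\qquad B_2=\{Z^{(2)}>x+3t^{-3}\}
\]
are disjoint on $\cE$, and $\PP(B_1)\PP(B_2)\le\eps+\alpha(s)\le2\eps$. On the other hand,
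\[
\PP(B_1)\ge\PP(\cE\cap\{Z\le x\})\ge1-9\eps\ge\tfrac12 .
\]
Thus $\PP(\cE\cap\{Z>x+4t^{-3}\})\le\PP(B_2)\le4\eps$, which is \eqref{merge}.

The family $\cS_t$ is built from singletons by $O(t)$ rounds of pairwise unions, so $\chi(\cS_t)\le\eps+O(t^{-2})$. Given $t_2>t_1$, start from $\cS_{t_2}$ and adjoin $\cS_{t_2-1},\dots,\cS_{t_1}$ in this order. By \eqref{merge}, the union has $\chi\le\eps+O(t_1^{-2})$, uniformly in $t_2$. For large $t_1$ we conclude that
\[
\PP\Big(\sup_{t\ge t_1}\max_{S\in\cS_t}|S|>2\eps\Big)\le5\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{strong} under {\rm(B)}]
Put $f_i(m)=h_i(\eta(m))$ and, for $l\in\N$,
\[
f_i'(m)=\EE(f_i(m)\mid\cF_{m\cdot e_1+l})-\EE(f_i(m)\mid\cF_{m\cdot e_1-l}).
\]
These fields are jointly stationary and bounded by $2$. By martingale convergence, $\EE|f_i(0)-f_i'(0)|\to0$ as $l\to\infty$. Let $S'$ be the sum $S$ formed with the $f_i'$. Uniformly on $\cS_t$,
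\[
|S-S'|\ll N^{-d}\sum_{\|m\|\ll N}\sum_i|f_i(m)-f_i'(m)|.
\]
By Wiener's ergodic theorem, the right side converges almost surely as $t\to\infty$, and the mean of its limit tends to zero as $l\to\infty$. It therefore suffices to treat $S'$ for fixed $l$.

Let $S'_j$ collect the terms with $\max_i m_i\cdot e_1=j$. There are $O(N)$ nonzero $S_j'$, each of size $O(1/N)$. For large $t$, all other points of such a tuple have first coordinate at most $j-2l$. So $S_j'$ is $\cF_{j+l}$-measurable and $\EE(S_j'\mid\cF_{j-l})=0$. Azuma's inequality \cite{Mc}, applied in each residue class modulo $2l$, gives $\PP(|S'|>\eps)\le4l\exp(-c_l\eps^2N)$. This is summable over all $t$ and $S\in\cS_t$.
\end{proof}

On average over $\nu$, equidistribution needs only mixing of all orders \cite[Theorem 4.1]{MV}. This is not enough for almost sure convergence, even when $\alpha$ is small.

\begin{prop}\label{sharp}
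Let $\rho$ be uniform on $Y=\{\pm1\}$ and $0<\eps\le1$. There is a field with all one-site laws equal to $\rho$ such that
\begin{enumerate}[{\rm(i)}]
\item any $k$ marks at mutual distances at least $s\ge2$ have joint law within $O(k/\log s)$ of $\rho^k$ in total variation;
\item $\alpha(s)\le3\eps$ for all $s>0$;
\item with probability $\eps$, the marking is equidistributed at no $\xi\in\R^d$.
\end{enumerate}
\end{prop}

\begin{proof}
With probability $1-\eps$, use independent fair signs. Otherwise start from such signs and, independently for each $j\ge1$ with probability $1/j$, overwrite the shell $2^j\le\|m\|<2^{j+1}$ with one common fair sign. A shell can contain two of the $k$ sites only if $2^{j+2}>s$, which gives (i). The law is within $\eps$ of a product measure, which gives (ii).

In the first case Theorem \ref{main1} applies. In the second, infinitely many shells are almost surely constant. Given $\xi$, take $F$ as in \eqref{test} with $k=2$ and $h_1,h_2$ the identity on $Y$. Choose $\phi\ge0$ supported where $a_1g$ and $a_2g$ have first coordinates in $(1.2,1.8)$, and such that $\sum_\gamma\phi(\gamma g)$ has $\tmu_\xi$-mean $1$. This is possible by $G_0$-invariance. Let $\psi$ be a probability density on $\|y\|<0.1$. If $N=2^j$ is large, all sites contributing to $A_t(\xi)$ lie in the $j$th shell. So along the constant shells $A_t(\xi)\to1$ by Theorem \ref{base}, whereas $\mu_\xi^\omega F=0$.
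\end{proof}

\section{Multiple correlations along expanding horospheres}\label{sec:corr}

In this section a \emph{system} is a probability space with a measure-preserving action $(T^m)_{m\in\Z^d}$. Functions on it take values in $[-1,1]$, and measures on $\Z^d$ are finitely supported probability measures. The symbol $\Av$ denotes the average over auxiliary random variables. For a tuple of measures $\Pi=(\pi_1,\dots,\pi_s)$ define
\begin{equation}\label{box}
[f]_\Pi=\Av\int\prod_{\iota\in\{0,1\}^s}T^{z_1^{\iota_1}+\dots+z_s^{\iota_s}}f ,
\end{equation}
where the $z_l^0,z_l^1$ are independent with law $\pi_l$. This is the $2^s$th power of a Gowers box seminorm; cf.\ \cite{TZ}. We write $[f]_{\pi;s}$ if all $\pi_l$ equal $\pi$. The quantity $[f]_\Pi$ lies in $[0,1]$, is symmetric in the entries of $\Pi$, and satisfies
\begin{equation}\label{recursion}
[f]_{\pi}=\|\Av\, T^zf\|_2^2,\qquad [f]_{\pi,\Pi}=\Av\,[T^{z}f\cdot T^{z'}f]_\Pi ,
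\end{equation}
with $z,z'$ independent of law $\pi$. Since averaging contracts $L^2$, it follows that
\begin{equation}\label{mono}
[f]_{\pi,\Pi}\le[f]_{\pi',\Pi}+2\|\pi*\pi'-\pi\|_{\ell^1}.
\end{equation}
We also use the Gowers--Cauchy--Schwarz inequality: if all copies of $f$ in \eqref{box} but one are replaced by other functions, the result is at most $[f]_\Pi^{1/2^s}$ in absolute value.

Fix distinct points $a_1=0,a_2,\dots,a_k\in\Z^d$. For functions $f_1,\dots,f_k$ on a system, a compact set $\cK\subset G_0$ and $g\in G_0$, put
\[
\Lambda_\cK(g)=\sum_{\beta\in\Gamma_0:\ \beta g\in\cK}\Big|\int\prod_{i=1}^kT^{a_i\beta}f_i\Big| .
\]
The number of terms is $O_\cK(1)$.

\begin{prop}\label{neumann}
Let $\cK,\cK_1\subset G_0$ be compact and $\eps>0$. There are $K,q\in\N$ and $C,\tau_0>0$ with the following property. Let $\tau\ge\tau_0$, $L=e^{(d-1)\tau}$, $M\in\cK_1$, and let $\pi$ be any measure on $\{z\in q\Z^d:\|z\|\le L^{1/3}\}$. Then, for every system and all $f_1,\dots,f_k$,
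\[
\int_{[-1,1]^{d-1}}\Lambda_\cK\big(Mn(y)\Phi^\tau\big)\,dy\le\eps+C\,[f_1]_{\pi;K}.
\]
\end{prop}

The proof needs two lemmas. Let $\upsilon(v,V)$ be the law of $uv$, where $u$ is uniform in $[-V,V]\cap\Z$.

\begin{lemma}\label{vdc}
Let $u$ be uniform in an interval of $H$ integers. For all $v_1,\dots,v_s\in\Z^d$, $V\ge1$ and every measure $\pi_0$,
\[
\Av_u\Big|\int g_0\prod_{i=1}^sT^{uv_i}g_i\Big|\le[g_0]^{1/2^{s+1}}_{\pi_0,\upsilon(v_1,V),\dots,\upsilon(v_s,V)}+\frac{sV}H .
\]
\end{lemma}

\begin{proof}
Write the absolute value as multiplication by a sign depending on $u$. At a cost of $sV/H$, replace $u$ by $u-u_1-\dots-u_s$, with the $u_l$ independent and uniform in $[-V,V]\cap\Z$. Apply $T^{z+\sum u_lv_l}$ to the integrand, where $z$ has law $\pi_0$. For $i\ge1$ the factor containing $g_i$ is now independent of $u_i$, and the sign is independent of $z$. One application of Cauchy--Schwarz for each of $z,u_1,\dots,u_s$ removes these factors and gives the bound.
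\end{proof}

The second lemma is a concatenation inequality of the type discovered by Tao and Ziegler \cite{TZ}. We include a proof, by the method of \cite{Ku,KKL}. All random measures below take finitely many values.

\begin{lemma}\label{concat}
Given $s$, there are $K$ and $C$, depending only on $s$ and $d$, with the following property. For every random measure $\pi$ there is a random $K$-tuple $\Pi$, each entry of which is distributed as the convolution of $2^d$ independent copies of $\pi$, such that $(\Av[f]_{\pi;s})^C\le\Av[f]_\Pi$ for every system and every $f$.
\end{lemma}

\begin{proof}
Let $(\pi,\Sigma)$ be a random tuple of length $l$, and $(\pi',\Sigma')$ an independent copy. We first show that
\begin{equation}\label{double}
\big(\Av[f]_{\pi,\Sigma}\big)^{2^{2l-1}}\le\Av[f]_{\pi*\pi',\Sigma,\Sigma'}.
\end{equation}
With $z_i=z_i^1-z_i^0$, we have $[f]_{\pi,\Sigma}=\int fD$, where $D=\Av_z\prod_{\iota\ne0}T^{\sum\iota_iz_i}f$. So $(\Av[f]_{\pi,\Sigma})^2\le\Av\int DD'$, with $D'$ formed from the copy. Freeze $z_1$ in $D$ and $z_1'$ in $D'$. What remains of $\int DD'$ is an expression \eqref{box} along $(\Sigma,\Sigma')$, with the function $T^{z_1}f\cdot T^{z_1'}f$ at the vertex $0$. The other vertices carry $fT^{z_1}f$, $fT^{z_1'}f$ or $1$. Moreover $z_1-z_1'$ is distributed as the difference of two independent samples from $\pi*\pi'$. The Gowers--Cauchy--Schwarz and Jensen inequalities, with \eqref{recursion}, give \eqref{double}. (For $l=1$ we have directly $\int DD'=[f]_{\pi*\pi'}$.)

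Now let $\Pi_0$ be a random $l$-tuple, with $j$ positions called active and the others passive. We claim that $(\Av[f]_{\Pi_0})^C\le\Av[f]_{\Pi_1}$ for a random tuple $\Pi_1$ not depending on $f$, in which each entry is distributed either as a passive entry of $\Pi_0$ or as the convolution of two independent copies of an active entry. Here $C$, the length of $\Pi_1$ and the type of each of its entries depend only on $l$ and $j$. By \eqref{recursion} and Jensen's inequality, such a bound persists if a fixed tuple is appended on both sides.

The claim is trivial for $j=0$. For $j\ge1$, apply \eqref{double} with $\pi$ active, and declare $\pi*\pi'$ passive. Condition on $(\pi',\Sigma')$ and apply the case $j-1$ to $(\pi*\pi',\Sigma)$, with $\Sigma'$ appended. After removing the conditioning, all entries have one of the required laws except for the $j-1$ active entries of $\Sigma'$. A second application of the case $j-1$, with only these active, proves the claim. The lemma follows by using the claim $d$ times with all entries active.
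\end{proof}

\begin{proof}[Proof of Proposition \ref{neumann}]
We may assume $k\ge2$, by adding a constant function. The plan is to cover the horosphere by pieces that make a deep excursion into the cusp. Each such piece is almost invariant under a unipotent element of $\Gamma_0$.

\emph{Step 1: the covering.} Let $\cO$ be a small neighborhood of the identity in $G_0$. For $g_1\in\cO$ and $y\in[-1,1]^{d-1}$ we have $g_1n(y)=n(\tilde y)p$. Here $y\mapsto\tilde y$ is $C^1$-close to the identity, and $p$ is close to the identity with first row proportional to $e_1$. The matrices $\Phi^{-\tau}p\Phi^\tau$, $\tau\ge0$, stay in a compact set. So there is a compact set $\cK'$, depending only on $\cK$, such that
\begin{equation}\label{holonomy}
\int_{[-1,1]^{d-1}}\Lambda_\cK(gg_1n(y)\Phi^\tau)\,dy\le2\int_{[-2,2]^{d-1}}\Lambda_{\cK'}(gn(y)\Phi^\tau)\,dy
\end{equation}
for all $g\in G_0$, $g_1\in\cO$ and $\tau\ge0$. By compactness of $\cK_1$, it suffices to prove the proposition for a single $M$ and the domain $[-2,2]^{d-1}$, with $K$ depending only on $k$ and $d$.

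Fix a nonempty open set $\cO'\subset\cO$ on which the first coordinate of $e_2g_1$ is bounded away from zero. Let $H=e^{db}$ be a large integer. The flow $\Phi^\R$ is ergodic on $\Gamma_0\backslash G_0$, and equidistribution of a forward orbit is unaffected by right multiplication by matrices with first row proportional to $e_1$. Hence the forward orbit of $\Gamma_0Mn(y)$ is equidistributed for almost every $y$. For such $y$ there are arbitrarily large $\sigma$ with
\begin{equation}\label{cusp}
Mn(y)\Phi^\sigma=\delta\,\Phi^{-b}g_1,\qquad\delta\in\Gamma_0,\quad g_1\in\cO'.
\end{equation}
To each solution attach the cube $I=y+e^{-d\sigma}[-1,1]^{d-1}$ and the integer vector $w_I=e_2\delta^{-1}$. By Vitali's covering theorem, finitely many disjoint such cubes, all with $\sigma\ge\sigma_0$, fill $[-2,2]^{d-1}$ up to measure $1/H$. We regard $I$ as random, chosen from these with probability proportional to volume.

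By \eqref{cusp}, $w_IM=e^{-b}e_2g_1\Phi^{-\sigma}n(-y)$ is proportional to $(1,-y+O(e^{-d\sigma}))$. If $w_{I_1},\dots,w_{I_d}$ are linearly dependent, the determinant with rows $(1,y_l)$ is therefore $O(e^{-d\sigma_0})$ on all of $I_1\times\dots\times I_d$. Taking $\sigma_0$ large, we ensure that for independent $I_1,\dots,I_d$,
\begin{equation}\label{span}
w_{I_1},\dots,w_{I_d}\text{ span $\R^d$ with probability at least }1-1/H .
\end{equation}
The cubes are now fixed. Below, constants in $\ll$ and $O(\cdot)$ do not depend on $H$ or the cubes. Terms $o(1)$ refer to $\tau\to\infty$ and may depend on them. Neither depends on the system or the functions.

\emph{Step 2: one cube.} Let $\Lambda_I$ be the mean of $\Lambda_\cK(Mn(\cdot)\Phi^\tau)$ over $I$. Put $\tau'=\tau-\sigma-b$ and $L'=e^{(d-1)\tau'}$. By \eqref{coord}, \eqref{cusp} and \eqref{holonomy},
\[
\Lambda_I\ll\Av_j\int_{[0,1)^{d-1}}\Lambda_{\cK'}\big(\delta\,n(j)n(z)\Phi^{\tau'}\big)\,dz,
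\]
with $j$ uniform in $[-2H,2H)^{d-1}\cap\Z^{d-1}$. Substituting $\beta=\beta_0n(-j)\delta^{-1}$ gives
\begin{equation}\label{unfold}
\Lambda_I\ll\sum_{\beta_0\in\Gamma_0}p(\beta_0)\,\Av_j\Big|\int\prod_iT^{a_i\beta_0n(-j)\delta^{-1}}f_i\Big| ,
\end{equation}
where $p(\beta_0)$ is the measure of $\{z\in[0,1)^{d-1}:\beta_0n(z)\Phi^{\tau'}\in\cK'\}$.

Let $c$ be the first column of $\beta_0$. If $p(\beta_0)>0$, then $\|c\|\ll L'$. We claim that the sum of $p(\beta_0)$ over all $\beta_0$ with a given $c$ is $O(L'^{-d})$. Fix one pair $(\beta_0,z)$ with $\beta_0n(z)\Phi^{\tau'}\in\cK'$ and first column $c$. For any other such pair $(\beta_0',z')$,
\[
\beta_0^{-1}\beta_0'=\begin{pmatrix}1&j'\\0&D\end{pmatrix}\in\Gamma_0,\qquad
\begin{pmatrix}1&e^{d\tau'}(z'+j'-zD)\\0&D\end{pmatrix}\in\cK'^{-1}\cK'.
\]
So $D$ takes $O(1)$ values, and for each of them $z'+j'$ lies in a ball of volume $O(L'^{-d})$. This proves the claim.

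When the first coordinate of $j$ increases by one, the $i$th exponent in \eqref{unfold} changes by $-(a_i\cdot c)w_I$. Let $\pi_I=\upsilon(q_0w_I,L^{1/2})$, with $q_0=q_0(H)$ chosen below. Lemma \ref{vdc} in that coordinate, the claim and Jensen's inequality give
\begin{equation}\label{first}
\Lambda_I\ll\big(\Av_c[f_1]_{\pi_I,\Pi_c}\big)^{1/2^k}+H^{-1/2},\qquad
\Pi_c=\big(\upsilon((a_i\cdot c)w_I,H^{1/2})\big)_{i=2}^k .
\end{equation}
Here $c$ is uniform among the integer points of a cube of side $\asymp L'$.

We next use the average over $c$. Put $f_*=T^zf_1\cdot T^{z'}f_1$, with $z,z'$ independent of law $\pi_I$. Then
\[
[f_1]_{\pi_I,\Pi_c}=\Av\int\prod_{\iota\in\{0,1\}^{\{2,\dots,k\}}}T^{\sum_i\iota_iu_i(a_i\cdot c)w_I}f_* ,
\]
where each $u_i$ is the difference of two independent uniform integers in $[-H^{1/2},H^{1/2}]$. Fix $c_*\in\Z^d$ with $a_i\cdot c_*\ne0$ for all $i\ge2$. With probability $1-O(H^{-1/2})$, the integers $\ell_\iota=\sum_i\iota_iu_i(a_i\cdot c_*)$, $\iota\ne0$, are all nonzero. Let $q_0$ be a positive common multiple of all nonzero values they can take.

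Replace $c$ by $c+uc_*$, with $u$ a uniform integer in $[1,L^{7/8}]$. This costs $o(1)$ and adds $u\ell_\iota w_I$ to the exponent at the vertex $\iota$. Apply Lemma \ref{vdc} in $u$, with $V=L^{3/4}$ and $\pi_0=\pi_I$. If $\ell_\iota\neq0$, then \eqref{mono} lets us replace $\upsilon(\ell_\iota w_I,L^{3/4})$ by $\pi_I$ at a cost $o(1)$. By \eqref{recursion}, $\Av[f_*]_{\pi_I;2^{k-1}}=[f_1]_{\pi_I;s}$ with $s=2^{k-1}+1$. So \eqref{first} and Jensen's inequality yield, for some $\kappa=\kappa(k)\in(0,1)$,
\begin{equation}\label{second}
\Lambda_I\ll[f_1]_{\pi_I;s}^\kappa+H^{-\kappa}+o(1).
\end{equation}

\emph{Step 3: all cubes.} By \eqref{second}, the integral to be estimated is
\[
\ll(\Av_I[f_1]_{\pi_I;s})^\kappa+H^{-\kappa}+o(1).
\]
Apply Lemma \ref{concat} to the random measure $\pi_I$. By \eqref{span}, with probability at least $1-K/H$ every entry of $\Pi$ has a convolution factor $\pi_{I_1}*\dots*\pi_{I_d}$ with $w_{I_1},\dots,w_{I_d}$ linearly independent. Let $q$ be $q_0$ times the product of the finitely many nonzero values of $|\det(w_{I_1},\dots,w_{I_d})|$. Every $z\in q\Z^d$ with $\|z\|\le L^{1/3}$ is an integer combination of the $q_0w_{I_l}$ with coefficients $o(L^{1/2})$. Hence \eqref{mono} replaces each such entry by $\pi$ at a cost $o(1)$, and
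\[
\big(\Av_I[f_1]_{\pi_I;s}\big)^C\le[f_1]_{\pi;K}+K/H+o(1).
\]
Take $H$ large and then $\tau_0$ large. The proposition follows, since for every $\eps'>0$ there is $C'$ with $x^{\kappa/C}\le\eps'+C'x$ on $[0,1]$.
\end{proof}

\section{Almost sure convergence for stationary fields}\label{sec:stat}

Now let $\eta$ be stationary, and let $\rho$ be the law of $\eta(0)$. The shifts make $(\Omega,\nu)$ a system. Let $\upsilon_R$ be the uniform measure on $\{1,\dots,R\}^d$. We call $\eta$ \emph{uniform} if
\[
\lim_{R\to\infty}[h(\eta(0))]_{\upsilon_R;s}=0\qquad\text{for all }h\in\cH,\ s\in\N,
\]
that is, if all Host--Kra seminorms \cite{HK} of the functions $h(\eta(0))$ vanish.

\begin{maintheorem}\label{main2}
For a stationary field $\eta$ the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item The field $\eta$ is uniform.
\item For $\nu$-almost every $\omega$, the set of $\xi\in\R^d$ at which $\omega$ is not equidistributed has Hausdorff dimension zero.
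\item There is $\xi\in\R^d\setminus\Z^d$ at which $\nu$-almost every $\omega$ is equidistributed.
\end{enumerate}
They hold whenever the shift action on $(\Omega,\nu)$ is weakly mixing.
\end{maintheorem}

For example, the theorem applies to Ledrappier's field, which is not mixing of order three. To prove that (i) implies (ii), we fix a basic pair and compare $A_t(\xi)$ with an average over many centers. For $t\in\N$ put
\[
t_0=t/10,\qquad r=\lceil Ne^{-dt_0}\rceil,\qquad \overline A_t=r^{-d}\int_{[0,r)^d}A_t(\xi)\,d\xi .
\]
Both $r$ and $N/r$ grow exponentially in $t$. In view of \eqref{criterion}, the implication follows from the next two propositions.

\begin{prop}\label{smooth}
If $\eta$ is stationary, then almost surely $A_t(\xi)-\overline A_t\to0$ for all $\xi$ outside a set of Hausdorff dimension zero.
\end{prop}

\begin{prop}\label{averaged}
If $\eta$ is stationary and uniform, then $\overline A_t\to0$ almost surely.
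\end{prop}

\begin{proof}[Proof of Proposition \ref{smooth}]
Consider the Hilbert space of functions $B$ on $\R^d\times\Omega$ with $B(\xi+m,\omega)=B(\xi,\omega(\cdot-m))$ for $m\in\Z^d$, and with norm $\|B\|^2=\EE\int_{[0,1)^d}|B|^2d\xi$. By stationarity, the translations in $\xi$ form a continuous unitary representation of $\R^d$. The function $F_y(\xi,\omega)=F((1,\xi)n(y)\Phi^t,\omega)$ belongs to this space, and $A_t=\int\psi(y)F_y\,dy$.

The vector $v_y=(1,-y)$ satisfies $v_yn(y)\Phi^t=e_1/N$. Since $\phi$ is smooth, this gives $\|F_y\|+N\|\partial_{v_y}F_y\|\ll1$. Let $B$ be the spectral projection of $A_t$ to the frequencies $\|\theta\|\ge\kappa$, and $\varsigma$ its spectral measure. By Cauchy--Schwarz,
\[
\|B\|^2=\int\psi(y)\langle F_y,B\rangle\,dy
\ll\Big(\iint\frac{|\psi(y)|\,dy}{1+N^2(\theta\cdot v_y)^2}\,d\varsigma(\theta)\Big)^{1/2}
\ll(N\kappa)^{-1/2}\|B\|,
\]
because the inner integral is $O(1/(N\|\theta\|))$. So the spectral measure of $A_t$ gives mass $O(1/(N\kappa))$ to $\{\|\theta\|\ge\kappa\}$, for every $\kappa>0$. Integrating $\min(4,\|z\|^2\|\theta\|^2)$ against it, we obtain
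\begin{equation}\label{half}
\|A_t(\cdot+z)-A_t\|^2\ll\|z\|/N\qquad(z\in\R^d).
\end{equation}

For $j\ge0$ let $A_{t,j}(\xi)$ be the mean of $A_t$ over the half-open dyadic cube of side $2^{-j}$ containing $\xi$. For fixed $m\in\Z^d$, \eqref{half} gives $\EE|A_{t,0}(m)-\overline A_t|^2\ll(r+\|m\|)/N$, which is summable in $t$. So almost surely $A_{t,0}(\xi)-\overline A_t\to0$ for all $\xi$. Let $j_t$ be the least integer with $2^{j_t}\ge te^t$. By \eqref{lip}, $|A_t-A_{t,j_t}|\ll1/t$ everywhere.

It remains to treat the intermediate scales. Call a dyadic cube of side $2^{-j}$, $1\le j\le j_t$, \emph{$t$-bad} if $|A_{t,j}-A_{t,j-1}|>t^{-2}$ on it. By \eqref{half},
\[
\|A_{t,j}-A_{t,j-1}\|^2\le\|A_t-A_{t,j-1}\|^2\ll2^{-j}/N .
\]
Hence the expected number of such cubes in $m+[0,1)^d$ is $O(t^42^{j(d-1)}/N)$. For $0<s<1$, the sum of $(\text{side})^s$ over all $t$-bad cubes in $m+[0,1)^d$ thus has expectation
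\[
\ll t^4N^{-1}\sum_{j\le j_t}2^{j(d-1-s)}\ll_st^{d+3}e^{-st}.
\]
This is summable in $t$. So almost surely, the set of $\xi$ that lie in a $t$-bad cube for infinitely many $t$ has $s$-dimensional Hausdorff measure zero, for every rational $s\in(0,1)$. For any other $\xi$ and all large $t$, we have $|A_{t,j_t}(\xi)-A_{t,0}(\xi)|\le j_tt^{-2}\ll1/t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{averaged}]
We cut the average into tubes of width $r$ and length $N$. An element of $\Gamma_0$ maps a typical tube into a cube of comparable volume, where Proposition \ref{neumann} applies.

Put $\tau=t-t_0$ and $L=e^{(d-1)\tau}$, so that $r^{d-1}N\asymp L^d$. Write $f_i=h_i\circ\omega$, $g_y=n(y)\Phi^t$ and $\gamma=(\beta,x)$. Then
\[
\overline A_t=\int\psi(y)\sum_{\beta\in\Gamma_0}\sum_{x\in\Z^d}W_{y,\beta}(x)\prod_if_i(x+a_i\beta)\,dy,
\]
where
\[
W_{y,\beta}(x)=r^{-d}\int_{[0,r)^d}\phi\big(\beta g_y,(x+\xi)g_y\big)\,d\xi .
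\]
The weight vanishes unless $\beta g_y$ lies in a fixed compact set $\cK$. By \eqref{coord}, the $\xi$ that contribute to it have volume $O(r/N)$. Using also $\sum_\gamma|\phi(\gamma g)|\ll1$, we get
\begin{equation}\label{W}
|W_{y,\beta}(x)|\ll L^{-d},\qquad\sum_x|W_{y,\beta}(x+z)-W_{y,\beta}(x)|\ll\|z\|/r\quad(z\in\Z^d).
\end{equation}
Cover $\supp\psi$ by a grid of cubes $J=y_J+e^{-dt_0}[-1,1]^{d-1}$, each of volume $\asymp(L/N)^d$. Recall that $a_1=0$ and $\supp\phi\subset G_a$. For large $t$ and $y\in J$, the weight is therefore supported in a tube
\[
\cT_J=\{x\in\Z^d:N/C_0\le|x_1|\le C_0N,\ \|x'+x_1y_J\|\le C_0r\}.
\]
These tubes have $O(L^d)$ points each, overlap boundedly, and lie in a ball of radius $O(N)$.

Fix $\eps>0$. For $y=y_J+e^{-dt_0}y'\in J$ we have $n(y)\Phi^{t_0}=n(y_J)\Phi^{t_0}n(y')$. So by Theorem \ref{base} there is a compact set $\cK_1\subset G_0$ such that, for large $t$, all cubes outside a family of total volume at most $\eps$ satisfy
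\[
n(y_J)\Phi^{t_0}=\delta_JM_J,\qquad\delta_J\in\Gamma_0,\quad M_J\in\cK_1.
\]
Call these cubes good. On a good cube $g_y=\delta_JM_Jn(y')\Phi^\tau$. Hence there is $C_1=C_1(\eps)\ge1$ such that $\|\delta_J\|\le C_1e^{t_0}$, and such that the ball of radius $C_1L$ about the origin contains $\cT_J\delta_J$ and all vectors $a_i\beta\delta_J$ with $\beta g_y\in\cK$. Put $Q=\lceil10C_1L\rceil$. Take $K,q$ from Proposition \ref{neumann}, with $\eps(11C_1)^{-d}$ in place of $\eps$.

Fix $R\in\N$, and let $z,z'$ be independent with the uniform law $\pi$ on $q\{1,\dots,R\}^d$. From now on, constants in $\ll$ are independent of $\eps$ and $R$, and $C_\eps$ denotes constants independent of $R$. By \eqref{W}, we may replace $\prod_if_i(x+a_i\beta)$ by $\Av_z\prod_if_i(x+z+a_i\beta)$ with an error $o(1)$. Then Cauchy--Schwarz gives
\begin{equation}\label{tubes}
|\overline A_t|^2\ll o(1)+\sum_J\Av_{z,z'}\int_J\sum_{\beta g_y\in\cK}\Big|L^{-d}\sum_{x\in\cT_J}\prod_if_i^{z,z'}(x+a_i\beta)\Big|\,dy,
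\end{equation}
where $f_i^{z,z'}(x)=f_i(x+z)f_i(x+z')$. The cubes that are not good contribute $O(\eps)$.

For good $J$ we use the system $\Z^d/Q\Z^d$. For $x\in(-Q/2,Q/2]^d\cap\Z^d$ define
\[
\tilde f_1(x)=(1_{\cT_J}f_1^{z,z'})(x\delta_J^{-1}),\qquad\tilde f_i(x)=f_i^{z,z'}(x\delta_J^{-1})\quad(i\ge2).
\]
By the choice of $Q$, the integrand in \eqref{tubes} equals $(Q/L)^d\Lambda_\cK(M_Jn(y')\Phi^\tau)$, formed with the $\tilde f_i$. The image $\pi\delta_J$ of $\pi$ is supported in $q\Z^d$, within distance $dqRC_1e^{t_0}$ of the origin. This is less than $L^{1/3}$ for large $t$. By Proposition \ref{neumann}, the mean of the integrand over $J$ is at most $\eps+C_\eps[\tilde f_1]_{\pi\delta_J;K}$.

Only $o(L^d)$ lattice points lie within any fixed distance of the boundary of the tube. Returning to the original coordinates, we therefore have, uniformly in $J$,
\[
\Av_{z,z'}[\tilde f_1]_{\pi\delta_J;K}=Q^{-d}\sum_{x\in\cT_J}V_R(x)+o(1),\qquad
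V_R(x)=\Av\prod_{\iota\in\{0,1\}^{K+1}}f_1\Big(x+\sum_lz_l^{\iota_l}\Big),
\]
with the $z_l^0,z_l^1$ independent of law $\pi$. The function $V_R$ is an average of squares, hence nonnegative. Summing over $J$ and using the bounded overlap, we obtain
\[
|\overline A_t|^2\ll\eps+C_\eps N^{-d}\sum_{\|x\|\ll N}V_R(x)+o(1).
\]
Now $V_R$ is a bounded stationary field that does not depend on $t$. By Wiener's ergodic theorem,
\[
\EE\limsup_{t\to\infty}|\overline A_t|^2\ll\eps+C_\eps[h_1(\eta(0))]_{\pi;K+1}.
\]
The law of $z-z'$ is at most $q^d$ times the corresponding law for $\upsilon_{qR}$. Applying \eqref{recursion} to one entry at a time gives $[f]_{\pi;K+1}\le q^{d(K+1)}[f]_{\upsilon_{qR};K+1}$. Since $\eta$ is uniform, we may let $R\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have shown that (i) implies (ii). By \eqref{criterion}, equidistribution is a Borel property of $(\xi,\omega)$. So (ii) implies (iii) by Fubini's theorem.

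Assume (iii). Let $f=h(\eta(0))$ with $h\in\cH$, and let $b=\limsup_R[f]_{\upsilon_R;s}$. By \eqref{mono}, $[f]_{\pi;s}\ge b$ for every measure $\pi$. Choose $\phi\ge0$ in $C_c(G)$ such that $\sum_\gamma\phi(\gamma g)$ has $\tmu_\xi$-mean $1$. Fix $R$, let the $z_l^0,z_l^1$ be independent of law $\upsilon_R$, and put $a_\iota=\sum_lz_l^{\iota_l}$. The function
\[
F_R(g,\omega)=\Av\sum_\gamma\phi(\gamma g)\prod_{\iota\in\{0,1\}^s}h(\omega(a_\iota\gamma))
\]
is bounded and continuous on $\cX$. The $a_\iota$ are distinct with probability $1-O_s(R^{-d})$, so $\mu_\xi^\omega F_R=O_s(R^{-d})$. On the other hand, by stationarity,
\[
\EE F_R(g,\eta)=\sum_{\gamma=(\beta,x)}\phi(\gamma g)[f]_{\upsilon_R\beta;s}\ge b\sum_\gamma\phi(\gamma g).
\]
Average this over a sphere and let $t\to\infty$. By (iii), dominated convergence and Theorem \ref{base}, we get $b\ll_sR^{-d}$. Thus $b=0$, which proves (i).

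Finally, in a weakly mixing system we have $\limsup_R[f]_{\upsilon_R;s}\le(\int f)^{2^s}$ for all $f$, by the following standard induction. The case $s=1$ is the mean ergodic theorem. By \eqref{mono}, \eqref{recursion} and the case $s$,
\[
\limsup_R[f]_{\upsilon_R;s+1}\le\Av\Big(\int T^zf\cdot T^{z'}f\Big)^{2^s},
\]
where $z,z'$ are independent of law $\upsilon_{R'}$, for any $R'$. By weak mixing, the right side tends to $(\int f)^{2^{s+1}}$ as $R'\to\infty$. So weak mixing implies (i).
\end{proof}

\section{The Lorentz gas in a crystal with vacancies}\label{sec:lorentz}

Place a hard sphere of radius $e^{-t}$ at each point of a locally finite set $\cP\subset\R^d$. A particle moves among the spheres with unit speed and specular reflections, and space and time are measured in units of $N$. For lattices with random defects, \cite{MV} obtains the limit law of the first free path. For vacancies, the uniformity in \eqref{uniform} allows us to treat the whole trajectory.

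We use \cite[Theorem 1.1]{MS24}, in the special case where the marking used there is trivial. For unit vectors $v$ choose $E(v)\in\SO(d)$ with $vE(v)=e_1$, smooth outside one point. The theorem says that, for every absolutely continuous law of the initial position and velocity, the trajectory converges in distribution to a random flight process as $t\to\infty$, provided that the following conditions hold.
\begin{enumerate}
\item[(P1)] There is $c>0$ with $T^{-d}\#(\cP\cap TB)\to c\operatorname{vol}B$ as $T\to\infty$, for every bounded set $B$ with boundary of measure zero.
\item[(P2)] There is a point process $\Xi$ such that, for $v$ with any absolutely continuous law and any fixed $R$, the set $((\cP-q)\setminus\{0\})E(v)\Phi^t$ converges in distribution to $\Xi$, uniformly for $q\in\cP$ with $\|q\|\le RN$.
\item[(P3)] For every ball $B$, consider the measure of the pairs $(q,v)$ with $q\in B$ for which $(\cP-Nq)E(v)\Phi^t$ misses the cylinder $\{0<x_1<T,\ \|x'\|<1\}$. Its upper limit as $t\to\infty$ tends to zero as $T\to\infty$.
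\item[(Q)] The process $\Xi$ is $\SO(d-1)$-invariant, its points almost surely have distinct first coordinates, and its probability of missing a ball of radius $R$ tends to zero as $R\to\infty$, uniformly in the center.
\end{enumerate}

\begin{theorem}
Let $Y=\{0,1\}$, and assume {\rm(A)} or {\rm(B)} with $p=\rho(\{1\})>0$. For $\nu$-almost every $\omega$ and every $M\in G_0$, the set $\cP=\{mM:\omega(m)=1\}$ satisfies these conditions. The process $\Xi$ is obtained from a Haar-random lattice by deleting the origin and keeping every other point independently with probability $p$. In particular, the Lorentz process in $\cP$ converges in the Boltzmann--Grad limit.
\end{theorem}

\begin{proof}
Apply Proposition \ref{strong} with $k=1$ to the sums $N^{-d}\sum_{m\in TB}(\eta(m)-p)$, for a fixed rational box $B$ and the integers $T\in[N,e^{d-1}N]$. Approximation by unions of such boxes gives (P1) with $c=p$.

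Let $\omega$ also satisfy \eqref{uniform}. By Lemma \ref{change}, $P_t^{\xi,\omega}F\to0$ uniformly for $\|\xi\|\le RN$, for every test function $F$ and every $R$. For (P2), take any sequence $t\to\infty$ and points $q=-\xi M\in\cP$ with $\|q\|\le RN$. Then $\xi\in\Z^d$, the projection of $P_t^{\xi,\omega}$ to $X$ does not depend on $\xi$, and the origin has mark $1$. So Lemma \ref{identify} applies along the sequence. Passing to the set of nonzero points with mark $1$ is a continuous operation, and (P2) follows.

For (P3), let $\xi=-NqM^{-1}$ with $q$ uniform in $B$. Modulo $\Z^d$, the law of $\xi$ tends in total variation to Lebesgue measure. By Theorem \ref{base} and Lemma \ref{identify}, the average of $P_t^{\xi,\omega}$ over $q$ converges to a Haar-random affine lattice with independent marks. Missing an open cylinder is a closed condition. The limit lattice almost surely has infinitely many points in the cylinder with $T=\infty$, and hence one with mark $1$. This gives (P3).

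The first two properties in (Q) follow from $G_0$-invariance. For the third, note that lattices in a fixed compact subset of $\Gamma_0\backslash G_0$ have $\gg R^d$ points in every ball of large radius $R$.
\end{proof}

\end{document}
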